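\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14.8cm,textheight=22.6cm,centering]{geometry}
\usepackage{placeins}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\voa}{vertex operator algebra}
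\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\arraystretch}{1.2}

\begin{document}

\title[Schellekens' Lie Algebras from Niemeier Lattices]{Orbifold Constructions of Schellekens' Lie Algebras from Niemeier Lattices by Inspection of Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Höhn and Möller proved that each of the $70$ non-zero Lie algebras on Schellekens' list is the weight-one space of a cyclic orbifold of a Niemeier lattice \voa{} by a short automorphism. We give a proof that can be checked by hand.

We show that the weight-one Lie algebra of such an orbifold is determined by the Frame shape and by its roots of one particular length, and that these roots already occur in the untwisted sector. Neither a dimension formula nor a classification of automorphisms is needed. Each of the $46$ non-lattice cases reduces to evaluating one explicit vector on the roots of a Niemeier lattice.
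\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In 1993 Schellekens found that only $71$ Lie algebras can occur as the weight-one space of a strongly rational, holomorphic \voa{} of central charge $24$ \cite{Sch93} (see also \cite{DM04,DM06,EMS20}). That all of them do occur was first established by a long series of separate constructions, surveyed in \cite{LS19}.

Three systematic constructions followed. Höhn glues lattice \voa{}s to orbifolds of coinvariant sublattices of the Leech lattice \cite{Hoe17}, using representation theory supplied by Lam \cite{Lam20}. Möller and Scheithauer orbifold the Leech lattice \voa{} by generalised deep holes \cite{MS23} (see also \cite{CLM22,LM22}). Höhn and Möller start from all $24$ Niemeier lattices and use automorphisms of order at most $10$ \cite{HM22}. This text concerns the third construction.

\medskip

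Let $N$ be a Niemeier lattice, $\nu$ an isometry of $N$ that permutes the simple roots, and $h$ a rational vector fixed by $\nu$. An automorphism $g=\hat\nu\,\e^{-2\pi\ii h(0)}$ of the lattice \voa{} $V_N$ is \emph{short} if it has type~$0$ and if $g$, $\nu$ and $h\bmod(N^\nu)'$ all have the same order. We give a new proof of the main result of \cite{HM22}:

\begin{thm*}[Theorem~\ref{thm:main}]
For each of the $70$ non-zero Lie algebras $\g$ on Schellekens' list there are a Niemeier lattice $N$ and a short automorphism $g$ of $V_N$ with $(V_N^{\orb(g)})_1\cong\g$.
\end{thm*}

The original proof begins with a computer enumeration of the short automorphisms, which gives $226$ classes with $11$ Frame shapes. A case-by-case check then shows that the dimension formula of \cite{MS23} is sharp and that a rank criterion applies. Finally, each Lie algebra is found by elimination, using fixed-point subalgebras of simple Lie algebras and root vectors in the twisted modules. We replace all of this by one rule:

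\begin{thm*}[Theorem~\ref{thm:rec}]
Let $g$ be a short automorphism with one of the $11$ Frame shapes in Table~\ref{tab:fam}. Then $(V_N^{\orb(g)})_1$ is determined by that Frame shape and the type of an explicit root system $\Theta(g)$. For eight of the Frame shapes
\[
\Theta(g)=\{\lambda\in N^\nu\mid\ip\lambda\lambda=2,\ \ip h\lambda\in\Z\}.
\]
For the other three, fixed roots are replaced by orthogonal pairs $\{\lambda,\nu\lambda\}$ of roots interchanged by~$\nu$.
\end{thm*}

The reason is simple. The twisted sectors contribute no weight $0$, so the rank is that of $N^\nu$. They contribute only roots of small norm, so the roots of norm $2$ (norm $1$ for the three exceptional shapes) can be read off from $N$. On Schellekens' list these roots, together with the rank and the denominators of the root norms, separate all entries. It remains to write down one vector $h$ for each Lie algebra.

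The rule applies to each of the $226$ classes, so it also replaces the identification of the Lie algebras in Theorem~5.4 of \cite{HM22}. The enumeration of the classes (Proposition~5.2 there, which supplies the multiplicities in their tables) and the uniqueness theorem of that paper are separate results. We neither use nor reprove them.

\medskip

The definition of short automorphisms is taken from \cite{HM22}, as is the idea of testing root lengths against Schellekens' list. The $11$ families are due to Höhn \cite{Hoe17}, who also observed that in nine of them the Lie algebra is determined by an associated lattice. For the eight Frame shapes above, $\Theta(g)$ is the set of norm-two vectors of that lattice. Lam and Miyamoto \cite{LM22} recover root systems from a rescaled dual of it, by way of deep holes. Explicit choices among the automorphisms of \cite{HM22} also appear in \cite{Lam23}, where they serve to prove unitarity. Many individual cases are older; for instance, the entries D1a to D1f were obtained from the same six lattices in \cite{DGM96}.

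\subsection*{Outline}
Section~\ref{sec:lat} contains three elementary lemmas on Niemeier lattices and lifts of their isometries. In Section~\ref{sec:orb} we quote the cyclic orbifold theorem and bound the weights of the twisted modules. In Section~\ref{sec:list} we state Schellekens' theorem and record two features of his list. The two theorems above are proved in Section~\ref{sec:cons}. The appendix lists the $46$ non-trivial automorphisms.

\subsection*{Computer Calculations}
The arguments in this text require none. As in \cite{HM22}, Schellekens' theorem is quoted; its original proof was machine-assisted, and a shorter one is given in \cite{ELMS21}. It serves only as a necessary condition. No existence result for non-lattice \voa{}s is assumed, apart from the general orbifold theorem.

\section{Lattice Vertex Operator Algebras and Automorphisms}\label{sec:lat}
In this section we fix notation and determine the signs that arise in powers of lifted isometries.

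\subsection{Niemeier Lattices}
Throughout, $N$ is a positive-definite, even, unimodular lattice of rank $24$, possibly the Leech lattice. The \emph{norm} of a vector $\lambda$ is $\ip\lambda\lambda$, and $\Phi$ is the set of vectors of norm $2$, the roots of $N$. We fix a set of simple roots and let $H\subseteq\Or(N)$ be its stabiliser.

For $\nu\in\Or(N)$ of order $n$, the map $\pi_\nu=\frac1n\sum_{j=0}^{n-1}\nu^j$ is the orthogonal projection of $\h=N\otimes\C$ onto the fixed space $\h^\nu$. As $N$ is unimodular, $\pi_\nu(N)$ is the dual $(N^\nu)'$ of the fixed lattice. We say that $\nu$ has \emph{Frame shape} $\prod_tt^{b_t}$ if its characteristic polynomial is $\prod_t(X^t-1)^{b_t}$; then $\rk(N^\nu)=\sum_tb_t$. If $\Phi\neq\emptyset$ and $\nu\in H$, the Frame shape is the cycle shape of $\nu$ on the $24$ simple roots.

\begin{lem}\label{lem:orbit}
Let $\nu\in H$, and let $\lambda\in\Phi$ lie in a $\nu$-orbit of length $t$. Then $\pi_\nu(\lambda)$ is non-zero and has norm at most $2/t$. Equality holds exactly if the roots in the orbit are pairwise orthogonal.
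\end{lem}
\begin{proof}
The vector $\pi_\nu(\lambda)$ is an average of roots that are all positive or all negative, so it is non-zero. In particular $\lambda-\nu^j\lambda$, which projects to $0$, is never a root. Hence $\ip\lambda{\nu^j\lambda}\leq0$ for $0<j<t$. The norm of $\pi_\nu(\lambda)$ is $\frac1t\sum_{j=0}^{t-1}\ip\lambda{\nu^j\lambda}$.
\end{proof}

The next two lemmas are well known; we include their short proofs.

\begin{lem}\label{lem:even}
If $\mu\in H$ has Frame shape $1^82^8$, then $\ip\lambda{\mu\lambda}$ is even for all $\lambda\in N$.
\end{lem}
\begin{proof}
The lattice $M=N\cap\ker(\mu+1)$ has rank $8$, and $M'=\frac12(1-\mu)N\subseteq\frac12M$. By Lemma~\ref{lem:orbit} its minimal norm is at least $4$. Hermite's constant in dimension $8$ equals $2$ (see \cite{CS99}, Chapter~1), so $\det(M)\geq2^8$ and therefore $M'=\frac12M$. Thus $M/\sqrt2$ is an integral, unimodular lattice of rank $8$ without vectors of norm $1$, which means that it is $E_8$. Hence $4$ divides the norm $2\ip\lambda\lambda-2\ip\lambda{\mu\lambda}$ of $\lambda-\mu\lambda\in M$.
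\end{proof}

\subsection{Lifts}
The lattice \voa{} $V_N=M_{\hat\h}(1)\otimes\C_\varepsilon[N]$ \cite{Bor86,FLM88,Don93} is holomorphic of central charge $24$. It is also \emph{strongly rational}, meaning rational, $C_2$-cofinite, self-contragredient and of CFT-type. The basis vectors of the twisted group algebra $\C_\varepsilon[N]$ satisfy $\ee_\lambda\ee_\kappa=(-1)^{\ip\lambda\kappa}\ee_\kappa\ee_\lambda$, and
\[
(V_N)_1=\h\oplus\bigoplus_{\lambda\in\Phi}\C\ee_\lambda .
\]

For $h\in\h$ we put $\sigma_h=\e^{-2\pi\ii h(0)}$. This automorphism fixes $\h$ pointwise and multiplies $\ee_\lambda$ by $\e^{-2\pi\ii\ip h\lambda}$. A \emph{lift} of $\nu\in\Or(N)$ is an automorphism of $V_N$ that acts as $\nu$ on $\h$ and by an algebra automorphism $\ee_\lambda\mapsto\pm\ee_{\nu\lambda}$ on $\C_\varepsilon[N]$. Every $\nu$ has a \emph{standard lift} $\hat\nu$, that is, one fixing $\ee_\lambda$ for all $\lambda\in N^\nu$ \cite{Lep85}.

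\begin{lem}[cf.\ \cite{Bor92}, Section~12]\label{lem:sign}
Let $\lambda\in N$ with $\nu^t\lambda=\lambda$. Then $\hat\nu^t\ee_\lambda=\ee_\lambda$ if $t$ is odd, and $\hat\nu^t\ee_\lambda=(-1)^{\ip\lambda{\nu^{t/2}\lambda}}\ee_\lambda$ if $t$ is even.
\end{lem}
\begin{proof}
Write $\hat\nu^t\ee_\lambda=c\,\ee_\lambda$. The product $\ee_\lambda(\hat\nu\ee_\lambda)\cdots(\hat\nu^{t-1}\ee_\lambda)$ has its degree in $N^\nu$, so $\hat\nu$ fixes it. Applying $\hat\nu$ and moving the last factor to the front gives $c=\prod_{j=1}^{t-1}(-1)^{\ip\lambda{\nu^j\lambda}}$. The factors for $j$ and $t-j$ agree.
\end{proof}

\section{Orbifold Construction and Twisted Modules}\label{sec:orb}
In this section we collect what is needed about orbifolds and their twisted sectors.

\subsection{Cyclic Orbifold Construction}
Let $V$ be a strongly rational, holomorphic \voa{} and $g$ an automorphism of order $n$. Up to isomorphism there is one irreducible $g^j$-twisted module $V(g^j)$ for each $j$ \cite{DLM00}. The $L_0$-eigenvalues of $V(g)$ are congruent modulo $1/n$, and $g$ has \emph{type~$0$} if they lie in $\frac1n\Z$.

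\begin{thm}[Orbifold Construction, \cite{EMS20}]\label{thm:orb}
Suppose that $g$ has type~$0$ and that $L_0$ has only positive eigenvalues on $V(g^j)$ for $0<j<n$. Then $V^g$ extends to a strongly rational, holomorphic \voa{}
\[
V^{\orb(g)}=V^g\oplus W^1\oplus\dots\oplus W^{n-1}
\]
of the same central charge, in which $W^j$ is a $V^g$-submodule of $V(g^j)$.
\end{thm}

\subsection{Lattice Vertex Operator Algebras}
For $\mu\in\Or(N)$ of Frame shape $\prod_tt^{b_t}$ put
\[
\rho_\mu=\frac1{24}\sum_tb_t\Bigl(t-\frac1t\Bigr).
\]
This equals $\frac14\sum y(1-y)$, summed over the eigenvalues $\e^{2\pi\ii y}$ of $\mu$ with $0\leq y<1$. So $\rho_\mu>0$ unless $\mu=\id$. We use the following consequence of the explicit construction of twisted modules \cite{DL96,Li96,BK04}.

\begin{prop}\label{prop:twisted}
Let $k\in N^\mu\otimes\Q$. The zero modes of $\h^\mu$ act diagonalisably on $V_N(\hat\mu\sigma_k)$, with set of weights $k+\pi_\mu(N)$. The lowest $L_0$-eigenvalue on the weight space of $\xi$ is $\rho_\mu+\ip\xi\xi/2$.
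\end{prop}

A power of a standard lift need not be standard, but this is invisible on $\h^\nu$:

\begin{lem}[Twisted Weights]\label{lem:weights}
Let $g=\hat\nu\sigma_h$ with $h\in N^\nu\otimes\Q$. Then $\h^\nu$ acts diagonalisably on $V_N(g^j)$, and every weight $\alpha$ lies in $jh+(N^\nu)'$. On the weight space of $\alpha$ the eigenvalues of $L_0$ are at least $\rho_{\nu^j}+\ip\alpha\alpha/2$.
\end{lem}
\begin{proof}
Put $\mu=\nu^j$. Two lifts of $\mu$ differ by a sign character of $N$, so $\hat\nu^j=\hat\mu\sigma_s$ with $s\in\frac12N$. Both $\hat\nu^j$ and $\hat\mu$ fix $\ee_\lambda$ for $\lambda\in N^\nu$. Hence $\pi_\nu(s)\in(N^\nu)'$.

Conjugation by $\sigma_v$ changes $s$ by $(\mu^{-1}-1)v$ and affects neither $\h$ nor $L_0$. We may therefore replace $g^j$ by $\hat\mu\sigma_k$ with $k=\pi_\mu(s)+jh$. By Proposition~\ref{prop:twisted} the weights for $\h^\nu$ are the vectors $\alpha=\pi_\nu(\xi)$ with $\xi\in k+\pi_\mu(N)$. These lie in $jh+(N^\nu)'$ and satisfy $\ip\alpha\alpha\leq\ip\xi\xi$.
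\end{proof}

\section{Schellekens' List}\label{sec:list}
In this section we show how little is needed to recognise an entry of the list.

Let $V$ be a strongly rational, holomorphic \voa{} of central charge $24$. The Lie algebra $V_1$ carries the invariant form defined by $u_1v=\ip uv\mathbf{1}$, and we measure its roots with this form. A simple ideal has \emph{type $X_{r,k}$} if its root system is $X_r$ and its long roots have norm $2/k$; the integer $k$ is its level.

\begin{thm}[Schellekens' List, \cite{Sch93,DM04,DM06,EMS20}]\label{thm:list}
The Lie algebra $V_1$ is zero, or one of the $24$ Lie algebras $(V_N)_1$ of rank $24$, or one of the $46$ semisimple Lie algebras in the second columns of Tables~\ref{tab:one} and~\ref{tab:two}, with the levels given there.
\end{thm}

Following \cite{Hoe17} we sort the non-zero entries into families A to K. Family~A consists of the $(V_N)_1$, and otherwise the family is the letter in the label of the entry. Table~\ref{tab:fam} attaches to each family a Frame shape, its order $n$ and a number $d\in\{1,2\}$. Here this is only bookkeeping. The Lie algebras in a family have rank $\sum_tb_t$, and an isometry $\nu$ with the given Frame shape satisfies
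\begin{equation}\label{eq:rho}
\rho_\nu=1-\frac1{dn}.
\end{equation}

\begin{table}[ht]
\caption{The $11$ families.}\label{tab:fam}
\begin{tabular}{c|l|r|r|r|r}
Family & Frame Shape & $n$ & $d$ & Rank & Entries\\\hline
A & $1^{24}$ & 1 & 1 & 24 & 24\\
B & $1^82^8$ & 2 & 1 & 16 & 17\\
C & $1^63^6$ & 3 & 1 & 12 & 6\\
D & $2^{12}$ & 2 & 2 & 12 & 9\\
E & $1^42^24^4$ & 4 & 1 & 10 & 5\\
F & $1^45^4$ & 5 & 1 & 8 & 2\\
G & $1^22^23^26^2$ & 6 & 1 & 8 & 2\\
H & $1^37^3$ & 7 & 1 & 6 & 1\\
I & $1^22^14^18^2$ & 8 & 1 & 6 & 1\\
J & $2^36^3$ & 6 & 2 & 6 & 2\\
K & $2^210^2$ & 10 & 2 & 4 & 1
\end{tabular}
\end{table}

For an entry $\g$ let $\Theta(\g)$ be its system of roots of norm $2/d$. No ideal of level $1$ occurs when $d=2$, so in all cases these are the long roots of the ideals of level $d$. The long roots of $B_r$, $C_r$, $F_4$ and $G_2$ form $D_r$, $A_1^r$, $D_4$ and $A_2$, respectively, where $D_3=A_3$, $D_2=A_1^2$ and $D_1=\emptyset$. This gives the third columns of Tables~\ref{tab:one} and~\ref{tab:two}.

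\begin{lem}\label{lem:list}
Fix a family, with parameter $n$.
\begin{enumerate}
\item If an entry of the list has the rank of this family and all its root norms lie in $\frac1n\Z$, then it belongs to this family.
\item Different members $\g$ of the family have root systems $\Theta(\g)$ of different types.
\end{enumerate}
\end{lem}
\begin{proof}
Only the ranks $12$, $8$ and $6$ are shared by several families. In rank $12$, every member of C and D has a root of norm $2/3$ and $1/2$, respectively, while $n=3,2$. In rank $8$, the members of F and G have roots of norm $2/5$ and $1/3$, while $n=5,6$. In rank $6$, the members of H, I and J have roots of norm $2/7$, $1/4$ and $1/6$, while $n=7,8,6$. None of these norms lies in $\frac1n\Z$ for the $n$ of another family of the same rank. This proves (1).

For (2), compare the entries in the third columns of the tables. In family A the system $\Theta(\g)$ is the whole root system.
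\end{proof}

\section{Systematic Orbifold Construction}\label{sec:cons}
In this section we determine the orbifold Lie algebra of a short automorphism and then exhibit enough of these automorphisms to realise the whole list.

\subsection{Short Automorphisms}
\begin{defi}[Short Automorphism, \cite{HM22}]\label{def:short}
Let $\nu\in H$ and $h\in N^\nu\otimes\Q$, and let $n$ be the order of $g=\hat\nu\sigma_h$. Then $g$ and its conjugates are \emph{short} if
\begin{enumerate}
\item $g$ has type~$0$,
\item $\nu$ has order $n$ and
\item $h$ has order $n$ modulo $(N^\nu)'$.
\end{enumerate}
\end{defi}
By (2) and Lemma~\ref{lem:weights}, the positivity assumption of Theorem~\ref{thm:orb} holds. So $V_N^{\orb(g)}$ exists. Conjugate automorphisms have isomorphic orbifolds, and we always take $g=\hat\nu\sigma_h$.

Suppose that $\nu$ has one of the Frame shapes in Table~\ref{tab:fam}. Let $\Phi_d$ be the set of roots of $N$ whose $\nu$-orbit consists of exactly $d$ pairwise orthogonal roots. Thus $\Phi_1$ is the set of fixed roots. We define
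\[
\Theta(g)=\{\pi_\nu(\lambda)\mid\lambda\in\Phi_d,\ d\ip h\lambda\in\Z\}.
\]

\begin{thm}[Recognition]\label{thm:rec}
Let $g=\hat\nu\sigma_h$ be short, and suppose that $\nu$ has the Frame shape of one of the $11$ families. Then $(V_N^{\orb(g)})_1$ is the unique Lie algebra $\g$ in this family for which $\Theta(\g)$ has the type of $\Theta(g)$.
\end{thm}
\begin{proof}
Put $\g=(V_N^{\orb(g)})_1$. We determine its rank, its family and $\Theta(\g)$, in this order.

\emph{Rank.} The abelian subalgebra $\h^\nu\subseteq(V_N^g)_1$ acts diagonalisably on $\g$. For $0<j<n$ its weights on $W^j$ lie in $jh+(N^\nu)'$ by Lemma~\ref{lem:weights}. This coset does not contain $0$, by item (3) of the definition. In $(V_N)_1$ the vector $\ee_\lambda$ has weight $\pi_\nu(\lambda)$, which is non-zero by Lemma~\ref{lem:orbit}. So the zero weight space of $\g$ is the $g$-fixed part $\h^\nu$ of $\h$. Hence $\h^\nu$ is a Cartan subalgebra, and $\g$ has the rank of the family. The invariant form restricts on $\h^\nu$ to the form of the lattice, and all roots of $\g$ lie in $\Z h+(N^\nu)'$.

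\emph{Family.} We claim that all norms in $\Z h+(N^\nu)'$ lie in $\frac1n\Z$. Choose any $h'\in h+(N^\nu)'$. Since $g$ has type~$0$, Proposition~\ref{prop:twisted} gives $\rho_\nu+\ip{h'}{h'}/2\in\frac1n\Z$. By \eqref{eq:rho} it follows that $n\ip{h'}{h'}\in\Z$. The claim therefore holds on the coset $h+(N^\nu)'$, and we extend it as follows. Since $g^n=\id$ and $\hat\nu^n$ acts on each $\ee_\lambda$ by a sign, $2nh\in N$. For $y=\pi_\nu(\lambda)$ with $\lambda\in N$ we have $ny\in N$, and so
\[
n\ip{jh+y}{jh+y}=j^2n\ip hh+j\ip{2nh}\lambda+\ip{ny}\lambda\in\Z .
\]
By Theorem~\ref{thm:list} and Lemma~\ref{lem:list}, $\g$ belongs to the given family.

\emph{Roots of norm $2/d$.} By Lemma~\ref{lem:weights}, a root of $\g$ that occurs in $W^j$, $0<j<n$, has norm at most $2-2\rho_{\nu^j}$. This is less than $2$. If $d=2$, then $\nu^j$ has Frame shape $2^{12}$, $1^63^6$, $1^45^4$, $2^36^3$ or $2^210^2$, so that $\rho_{\nu^j}\geq2/3$ and the norm is less than $1$. In either case all roots of norm $2/d$ occur in $(V_N^g)_1$.

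The automorphism $g$ permutes the lines $\C\ee_\lambda$, $\lambda\in\Phi$. An orbit of length $t$ contributes a fixed vector, of weight $\pi_\nu(\lambda)$, exactly if $g^t\ee_\lambda=\ee_\lambda$. By Lemma~\ref{lem:orbit} this weight has norm $2/d$ exactly if $\lambda\in\Phi_d$; note that $t=1$ gives norm $2$. For $\lambda\in\Phi_d$ Lemma~\ref{lem:sign} shows that $g^d\ee_\lambda=\e^{-2\pi\ii d\ip h\lambda}\ee_\lambda$. Hence $\Theta(\g)=\Theta(g)$, and Lemma~\ref{lem:list} finishes the proof.
\end{proof}

\begin{rem}
The first step does not use the Frame shape. So every short automorphism satisfies the orbifold rank condition $\rk((V_N^{\orb(g)})_1)=\rk((V_N^g)_1)$. In \cite{HM22} this is deduced from the classification.
\end{rem}

To produce short automorphisms we use the following test.

\begin{prop}[Shortness Criterion]\label{prop:crit}
Let $\nu\in H$ have the Frame shape of one of the families B to K, and let $x\in N^\nu$. Assume that
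\begin{enumerate}
\item[(a)] if $d=1$, then $\ip xx\equiv0\pmod{2n}$;
\item[(b)] if $d=2$, then $\ip xx\equiv4n\pmod{8n}$, and $\ip x\lambda\equiv\ip\lambda{\nu^{n/2}\lambda}\pmod2$ for all $\lambda\in N$;
\item[(c)] for some root $\beta$ fixed by $\nu$, the number $\ip x\beta/d$ is an integer coprime to $n$.
\end{enumerate}
Then $g=\hat\nu\sigma_h$ with $h=x/(dn)$ is short, and
\begin{equation}\label{eq:theta}
\Theta(g)=\{\pi_\nu(\lambda)\mid\lambda\in\Phi_d,\ \ip x\lambda\equiv0\!\!\pmod n\}.
\end{equation}
\end{prop}
\begin{proof}
We have $g^n=\hat\nu^n\sigma_{x/d}$. Suppose that $d=1$. Then $\sigma_x=\id$. Moreover, either $n$ is odd or $\nu^{n/2}$ has Frame shape $1^82^8$, so $\hat\nu^n=\id$ by Lemmas~\ref{lem:sign} and~\ref{lem:even}. If $d=2$, then by Lemma~\ref{lem:sign} and (b) the signs by which $\hat\nu^n$ and $\sigma_{x/2}$ act on $\ee_\lambda$ cancel. In both cases $g$ has order $n$, like $\nu$.

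By Proposition~\ref{prop:twisted}, the number
\[
\rho_\nu+\frac{\ip hh}2=1-\frac1{dn}+\frac{\ip xx}{2d^2n^2}
\]
is an $L_0$-eigenvalue of $V_N(g)$. It lies in $\frac1n\Z$ by (a) or (b), so $g$ has type~$0$.

Finally, the order of $h$ modulo $(N^\nu)'$ is the order of $g$ on the span of the $\ee_\lambda$ with $\lambda\in N^\nu$. It divides $n$, and by (c) it equals $n$. Equation~\eqref{eq:theta} restates the definition of $\Theta(g)$.
\end{proof}

\subsection{Diagram Automorphisms}\label{sec:diag}
We now describe the isometries $\nu$ that will be used. Coordinates and glue classes are those of \cite{CS99}, Chapter~4. Thus $A_k$ consists of the vectors in $\Z^{k+1}$ with sum zero and $D_k$ of the vectors in $\Z^k$ with even sum. The standard basis vectors are written $\epsilon_i$.

If $\Phi\neq\emptyset$, then $H$ contains the central element $\omega=-w_0$, where $w_0$ is the longest element of the Weyl group. It preserves each component of $\Phi$ and acts on the relevant ones as follows:
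\[
\begin{array}{l|ccccc}
\text{Component}&A_{2m-1}&A_{2m}&D_{2m}&D_{2m+1}&E_6\\\hline
\text{Cycle shape}&1^12^{m-1}&2^m&1^{2m}&1^{2m-1}2^1&1^22^2\\
\text{Fixed roots}&A_1^m&A_1^m&D_{2m}&D_{2m}&D_4
\end{array}
\]
On $D_{2m+1}$ it changes the sign of the last coordinate. On $A_k$ it reverses the diagram, and the fixed positive roots are $\beta_i=\epsilon_i-\epsilon_{k+2-i}$ for $1\leq i\leq m$. For $A_{2m-1}$ we put $\gamma=\frac12(\beta_1+\dots+\beta_m)$. This vector lies in the glue class $[m]$, has norm $m/2$ and satisfies $\ip\gamma{\beta_i}=1$.

A symmetry of the Dynkin diagram lies in $H$ exactly if it preserves the glue code. We need the following generators from \cite{CS99}, Table~16.1, where parentheses stand for all cyclic shifts:
\[
\begin{array}{ll@{\qquad}ll}
A_{15}D_9:&[21]&A_8^3:&[(114)]\\
A_{11}D_7E_6:&[111]&A_6^4:&[1(216)]\\
A_9^2D_6:&[240],[501],[053]&A_4^6:&[1(01441)]\\
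A_5^4D_4:&[2(024)0],[33001],[30302],[30033]&A_3^8:&[3(2001011)]
\end{array}
\]
Each of the following symmetries $\mu_n$, of order $n$, permutes these generators up to sign.
\begin{itemize}
\item For $A_8^3$, $\mu_2$ interchanges the last two components.
\item For $A_6^4$, $A_4^6$ and $A_3^8$, the maps $\mu_3$, $\mu_5$ and $\mu_7$, respectively, fix the first component pointwise and shift the others cyclically.
\item For $A_5^4D_4$, $\mu_3$ shifts the last three copies of $A_5$ cyclically and acts on $D_4$ by the triality $[1]\mapsto[2]\mapsto[3]$. On $D_4$ it has cycle shape $1^13^1$ and fixed roots $A_2$.
\item For $A_4^6$, label the components $\infty,0,1,2,3,4$. Then $\mu_4$ acts as $\omega$ on the component $\infty$ and permutes the others by $i\mapsto2i\bmod5$, fixing the component $0$ pointwise. (The word $01441$ is the Legendre symbol modulo $5$, and $2$ is a non-residue.) We put $\mu_2=\mu_4^2$.
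\end{itemize}

For $A_2^{12}$ the group $H$ is $2.M_{12}$ (see \cite{CS99}, Chapter~16). The stabiliser of a simple root is $M_{11}$. It permutes the other $11$ components in its natural action and their $22$ simple roots like the cosets of the alternating group of degree $6$. Let $\mu_n$ be an element of order $n$ in this $M_{11}$. The two permutation characters \cite{CCNPW85} give the second and third row of the following table, and these determine the last two:
\[
\begin{array}{l|ccccc}
n&2&3&4&5&8\\\hline
\text{Components preserved}&4&3&4&2&2\\
\text{Simple roots fixed}&8&6&4&4&2\\\hline
\text{Frame shape}&1^82^8&1^63^6&1^42^24^4&1^45^4&1^22^14^18^2\\
\text{Fixed roots}&A_2^4&A_2^3&A_2^2A_1^2&A_2^2&A_2A_1
\end{array}
\]

Counting cycles on the simple roots now shows that each $\nu$ in Tables~\ref{tab:one} and~\ref{tab:two} has the Frame shape of the family in which it is listed. For example, $\omega\mu_3$ has cycle shape $1^12^2$ on the first component of $A_5^4D_4$, $3^16^2$ on the next three and $1^13^1$ on the last. The fixed roots $\Phi_1$ are collected from the components that $\nu$ preserves.

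\subsection{Realisation of the List}
\begin{thm}[Main Result]\label{thm:main}
For each of the $70$ non-zero Lie algebras $\g$ on Schellekens' list there are a Niemeier lattice $N$ and a short automorphism $g$ of $V_N$ with $(V_N^{\orb(g)})_1\cong\g$.
\end{thm}
\begin{proof}
The identity is short and yields the $24$ Lie algebras of family A. For each other $\g$ we take $N$, $\nu$ and $x$ from its row in Table~\ref{tab:one} or~\ref{tab:two}. By Proposition~\ref{prop:crit} and Theorem~\ref{thm:rec} it suffices to check that $x\in N^\nu$, that (a) to (c) hold, and that \eqref{eq:theta} has the type $\Theta(\g)$ shown in the table.

\smallskip

\emph{The $34$ rows with $d=1$.} Each $x$ is visibly fixed by $\nu$. It lies in the root lattice unless it involves $\gamma$. In the remaining rows its glue class belongs to the glue code:
\[
\begin{array}{ll@{\qquad}ll}
\text{B1, B6:}&[80]=4\cdot[21],&\text{B4, B10:}&[620]=6\cdot[111],\\
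\text{B8:}&[501],&\text{B13:}&[552]=[501]+[053],\\
\text{B12:}&[30302],&\text{B16, G2:}&[33330]=[33001]+[30302]+[30033],\\
\text{B15:}&2\cdot[32001011],&\text{B17:}&\text{twice the sum of the seven generators.}
\end{array}
\]
The norm of $x$, given in the last column, is divisible by $2n$. The system \eqref{eq:theta} consists of the fixed roots whose inner product with $x$ is divisible by $n$. It is found one component at a time, by the following rules.
\begin{itemize}
\item On a component $A_k$ that is fixed pointwise, the root $\epsilon_i-\epsilon_j$ survives if $x_i\equiv x_j\pmod n$. So a residue that occurs $m$ times contributes $A_{m-1}$.
\item On a reversed component $A_k$, use $\ip\gamma{\beta_i}=1$ and $\ip{\beta_i}{\beta_j}=2\delta_{ij}$.
\item Let $n=2$, and let the fixed roots of the component form $D_k$. An integral vector with $m$ odd coordinates leaves $D_mD_{k-m}$; for a root, $m=2$. The vector $(\frac12,\dots,\frac12)$ leaves $A_{k-1}$.
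\item If the fixed roots of the component form $A_2$, then one of them leaves $A_1$ for $n=2$ and nothing for $n>2$.
\end{itemize}
In every row this gives the third column, and one of the inner products met along the way is coprime to $n$, which is (c).

For instance, in row B10 the fixed roots are $A_1^6D_6D_4$, and the three components of $x$ have norms $3$, $3$ and $2$. The first has inner product $1$ with each $\beta_i$ and removes $A_1^6$. The second leaves $D_3D_3=A_3^2$, and the third leaves $D_2D_2=A_1^4$. The only member of family B with $\Theta(\g)=A_1^4A_3^2$ is $B_{3,1}^2C_{4,1}D_{6,2}$.

\smallskip

\emph{The $12$ rows with $d=2$.} Here all components of $\Phi$ have the same type $A_{2m}$. The involution $\iota=\nu^{n/2}$ is $\omega$ or $\omega\mu_2$. It reverses the components that it preserves, which have total rank $24$ or $8$, respectively, and it interchanges the others in pairs. Let $b\in N^\nu$ be the sum of the positive roots fixed by $\iota$. On a reversed component it equals
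\[
\beta_1+\dots+\beta_m=(1,\dots,1,0,-1,\dots,-1),
\]
so its norm is $24$ or $8$. We take $x=b$, except in row K1, where $x=b+2\beta_1$ with $\beta_1$ in the first component has norm $40$. In all rows $\ip xx\equiv4n\pmod{8n}$.

Both $\ip x\lambda$ and $\ip\lambda{\iota\lambda}$ are additive in $\lambda$ modulo $2$. On a simple root $\lambda$, each of them is odd exactly if $\lambda$ is one of the two middle nodes of a reversed component. The root lattice has odd determinant and hence odd index in $N$, so the two agree modulo $2$ on all of $N$. This proves (b). In every row $\nu$ reverses at least one component, and the root $\beta_m$ of such a component has $\ip x{\beta_m}=2$. This proves (c).

It remains to evaluate \eqref{eq:theta}. In a component reversed by $\nu$, the root $\epsilon_i-\epsilon_j$ lies in $\Phi_2$ exactly if it is not fixed and neither $i$ nor $j$ is the middle index $m+1$. These roots project to the vectors $\frac12(\pm\beta_p\pm\beta_q)$ with $p\neq q$, which form $D_m$.

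If $n=2$, then in addition each pair of interchanged components contributes $A_{2m}$, and the congruence in \eqref{eq:theta} is automatic by (b). This gives $D_m^{12/m}$ for $\nu=\omega$ and $D_m^{4/m}A_{2m}^{4/m}$ for $\nu=\omega\mu_2$, as required in rows D1a to D2c.

If $n=6$ or $10$, then $\nu$ permutes the components in cycles of odd length, so only the components preserved by $\nu$ meet $\Phi_2$. In row J1a the vectors $\frac12(\pm\beta_p\pm\beta_q)$ of $D_3$ have inner product $0$ or $\pm2$ with $x$. The six vectors $\frac12(\beta_p-\beta_q)$ survive and form $A_2$. In row J1b we have $D_1=\emptyset$. In row K1 the inner products are $\pm2$ and $\pm4$, and nothing survives.
\end{proof}

\newpage
\section*{Appendix. List of Short Orbifold Constructions}
The first three columns of Tables~\ref{tab:one} and~\ref{tab:two} give the $46$ entries of Schellekens' list of rank strictly between $0$ and $24$, labelled as in \cite{Hoe17,HM22}, and their systems $\Theta(\g)$. The other columns specify a short automorphism $g=\hat\nu\sigma_{x/(dn)}$ of $V_N$ in the notation of Section~\ref{sec:diag}. An empty cell repeats the entry above it.

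In Table~\ref{tab:one} the components of $x$ are separated by semicolons, and omitted components are zero. For $A_2^{12}$ the components fixed pointwise come first, followed by the reversed ones. The letter $\beta$ stands for any root of the component that is fixed by $\nu$. Exponents denote repeated coordinates, and $\bar a=-a$.

\begin{table}[!ht]
\caption{The $34$ constructions with $d=1$.}\label{tab:one}
\small
\renewcommand{\arraystretch}{1.15}
\setlength{\arraycolsep}{4pt}
$\begin{array}{l|l|l||l|l|l|l|r}
&\g&\Theta(\g)&N&\nu&\Phi_1&x&\ip xx\\\hline\hline
\text{B1}&B_{8,1}E_{8,2}&D_8&A_{15}D_9&\omega&A_1^8D_8&\gamma&4\\
\text{B2}&B_{6,1}C_{10,1}&A_1^{10}D_6&&&&\beta;\beta&4\\
\text{B3}&C_{8,1}F_{4,1}^2&A_1^8D_4^2&&&&0;(1^4,0^5)&4\\
\text{B6}&B_{4,1}^2D_{8,2}&D_4^2&&&&\gamma;(1^4,0^5)&8\\
\text{B4}&B_{5,1}E_{7,2}F_{4,1}&D_4D_5&A_{11}D_7E_6&\omega&A_1^6D_6D_4&\gamma;(1,0^6)&4\\
\text{B10}&B_{3,1}^2C_{4,1}D_{6,2}&A_1^4A_3^2&&&&\gamma;(1^3,0^4);\beta&8\\
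\text{B7}&B_{4,1}C_{6,1}^2&A_1^{12}D_4&A_9^2D_6&\omega&A_1^{10}D_6&\beta;0;\beta&4\\
\text{B8}&A_{5,1}C_{5,1}E_{6,2}&A_1^5A_5&&&&\gamma;0;\frac12(1^6)&4\\
\text{B13}&A_{3,1}^2D_{5,2}^2&A_3^2&&&&\gamma;\gamma;(1^3,0^3)&8\\
\text{B11}&C_{4,1}^4&A_1^{16}&A_5^4D_4&\omega&A_1^{12}D_4&\beta;0;0;0;\beta&4\\
\text{B12}&A_{3,1}A_{7,2}C_{3,1}^2&A_1^6A_3&&&&\gamma;0;\gamma;0;(1,0^3)&4\\
\text{B16}&A_{1,1}^4A_{3,2}^4&A_1^4&&&&\gamma;\gamma;\gamma;\gamma;\beta&8\\
\text{B15}&B_{2,1}^4D_{4,2}^2&A_1^8&A_3^8&\omega&A_1^{16}&\gamma;0;0;0;\gamma;0;\gamma;\gamma&4\\
\text{B17}&A_{1,2}^{16}&\emptyset&&&&\gamma;\gamma;\gamma;\gamma;\gamma;\gamma;\gamma;\gamma&8\\
\text{B5}&A_{7,1}D_{9,2}&A_7&A_8^3&\mu_2&A_8&(1^4,\bar1^4,0)&8\\
\text{B9}&A_{4,1}A_{9,2}B_{3,1}&A_3A_4&&&&(1^2,\bar1^2,0^5)&4\\
\text{B14}&A_{2,1}^2A_{5,2}^2B_{2,1}&A_1^2A_2^2&A_2^{12}&\mu_2&A_2^4&\beta;\beta&4\\\hline
\text{C1}&A_{5,1}E_{7,3}&A_5&A_6^4&\mu_3&A_6&(1^4,\bar2^2,0)&12\\
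\text{C2}&A_{3,1}D_{7,3}G_{2,1}&A_2A_3&&&&(1^2,\bar2,0^4)&6\\
\text{C4}&A_{2,1}^2A_{8,3}&A_2^2&&&&(1^3,\bar1^3,0)&6\\
\text{C3}&E_{6,3}G_{2,1}^3&A_2^3&A_5^4D_4&\mu_3&A_5A_2&(1^2,\bar2,0^3)&6\\
\text{C5}&A_{1,1}^3A_{5,3}D_{4,3}&A_1^3&&&&(1^2,\bar1^2,0^2);0;0;0;\beta&6\\
\text{C6}&A_{2,3}^6&\emptyset&A_2^{12}&\mu_3&A_2^3&\beta;\beta;\beta&6\\\hline
\text{E1}&A_{3,1}C_{7,2}&A_3&A_4^6&\mu_4&A_1^2A_4&\beta_1+\beta_2;(1^4,\bar4)&24\\
\text{E2}&A_{2,1}B_{2,1}E_{6,4}&A_1^2A_2&&&&0;(1^3,\bar1,\bar2)&8\\
\text{E3}&A_{1,1}^3A_{7,4}&A_1^3&&&&\beta_1;(1^2,0^2,\bar2)&8\\
\text{E4}&A_{1,1}^2C_{3,2}D_{5,4}&A_1^2&&&&\beta_1+\beta_2;(1^2,\bar1^2,0)&8\\
\text{E5}&A_{1,2}A_{3,4}^3&\emptyset&A_2^{12}&\mu_4&A_2^2A_1^2&\beta;\beta;\beta;\beta&8\\\hline
\text{F1}&A_{1,1}^2D_{6,5}&A_1^2&A_2^{12}&\mu_5&A_2^2&(1,1,\bar2);(2,2,\bar4)&30\\
\text{F2}&A_{4,5}^2&\emptyset&&&&(1,0,\bar1);(2,0,\bar2)&10\\\hline
\text{G1}&A_{1,1}C_{5,3}G_{2,2}&A_1&A_5^4D_4&\omega\mu_3&A_1^3A_2&\beta_1+2\beta_2;0;0;0;\beta&12\\
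\text{G2}&A_{1,2}A_{5,6}B_{2,3}&\emptyset&&&&\gamma+\beta_1;\gamma;\gamma;\gamma;\beta&12\\\hline
\text{H1}&A_{6,7}&\emptyset&A_3^8&\mu_7&A_3&(3,0,\bar1,\bar2)&14\\\hline
\text{I1}&A_{1,2}D_{5,8}&\emptyset&A_2^{12}&\mu_8&A_2A_1&(3,\bar1,\bar2);\beta&16
\end{array}$
\end{table}

\begin{table}[!ht]
\caption{The $12$ constructions with $d=2$. The vector $b$ is the sum of the positive roots fixed by $\nu^{n/2}$.}\label{tab:two}
\small
$\begin{array}{l|l|l||l|l|l|r}
&\g&\Theta(\g)&N&\nu&x&\ip xx\\\hline\hline
\text{D1a}&B_{12,2}&D_{12}&A_{24}&\omega&b&24\\
\text{D1b}&B_{6,2}^2&D_6^2&A_{12}^2&\omega&b&24\\
\text{D1c}&B_{4,2}^3&D_4^3&A_8^3&\omega&b&24\\
\text{D1d}&B_{3,2}^4&A_3^4&A_6^4&\omega&b&24\\
\text{D1e}&B_{2,2}^6&A_1^{12}&A_4^6&\omega&b&24\\
\text{D1f}&A_{1,4}^{12}&\emptyset&A_2^{12}&\omega&b&24\\
\text{D2a}&A_{8,2}F_{4,2}&A_8D_4&A_8^3&\omega\mu_2&b&8\\
\text{D2b}&A_{4,2}^2C_{4,2}&A_1^4A_4^2&A_4^6&\omega\mu_2&b&8\\
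\text{D2c}&A_{2,2}^4D_{4,4}&A_2^4&A_2^{12}&\omega\mu_2&b&8\\\hline
\text{J1a}&A_{2,2}F_{4,6}&A_2&A_6^4&\omega\mu_3&b&24\\
\text{J1b}&A_{2,6}D_{4,12}&\emptyset&A_2^{12}&\omega\mu_3&b&24\\\hline
\text{K1}&C_{4,10}&\emptyset&A_4^6&\omega\mu_5&b+2\beta_1&40
\end{array}$
\end{table}

\FloatBarrier

\end{document}
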